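# A short counting proof of the giant component theorem for irrigation graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place $n$ random points in the unit torus, and let each choose $\xi\ge1$ random points within distance $r$. Broutin, Devroye and Lugosi proved that if $\mathbf E\xi>1$ and $r\ge\gamma\sqrt{\log n/n}$ with $\gamma$ large, then one component contains almost all the points. We prove this in about two pages by a union bound over two-colourings, quoting only Chernoff's inequality. A further short argument shows that the largest component has $n-o(n)$ points if and only if $nr^2\to\infty$.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent uniform points of the torus $[0,1)^2$, let $r=r_n>0$, and let $\xi$ be a positive integer-valued random variable. For a sample point $v$, let $B(v)$ be the set of sample points at distance less than $r$ from $v$. One may include $v$ in $B(v)$ or exclude it; the proofs cover both conventions.

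Independently of the other points, $v$ draws a copy $\xi_v$ of $\xi$ and chooses $\min(\xi_v,|B(v)|)$ elements of $B(v)$ uniformly without replacement. The *irrigation graph* $\Gamma$ joins two points if either chose the other. Let $\mathcal C_1$ be the number of points in its largest component. Put
$$p=\mathbf P(\xi\ge2),$$
so that $\mathbf E\xi>1$ if and only if $p>0$.

**Theorem 1** (Broutin, Devroye and Lugosi [4]). *Assume $\mathbf E\xi>1$. For every $\varepsilon\in(0,1)$ there is $\gamma>0$ such that, if $r_n\ge\gamma\sqrt{\log n/n}$, then*
$$\mathbf P\big(\mathcal C_1\ge(1-\varepsilon)n\big)\to1 .$$

The 2014 preprint of [4] assumes that $\xi$ is bounded. The journal version does not, and neither do we.

### Previous work

The only earlier proof I know is that of [4]. In the preprint, local explorations of $\Gamma$ are coupled with branching random walks. These are analysed using a Galton–Watson limit theorem and strong approximation by Brownian motion. The explorations are then joined into a "web" by comparison with mixed site/bond percolation, using a theorem of Deuschel and Pisztora. A second web attaches the remaining points.

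There are also results for arbitrary host graphs. Chen and Chen [5], settling a conjecture of Holm, King, Thorup, Zamir and Zwick [6], proved that two choices per vertex leave $O(n)$ host edges between different components in expectation. This does not give Theorem 1, even for $\xi\equiv2$. The geometric host graph can be bisected by removing $O(n^2r^3)$ edges, which is $o(n)$ when $r=o(n^{-1/3})$.

### What is new

The main contribution is the self-contained proof of Theorem 1 in Section 2. It uses no branching processes, random walks or percolation, and it gives $\gamma=O((p\varepsilon)^{-1/2})$.

The idea is as follows. If no component dominates a small region, we can colour the components red and blue so that both colours are common there. In a suitable window around the region, few such colourings are consistent with the points' first choices. Each of these is very unlikely to be consistent with their second choices.

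The same estimate gives the exact range of radii, which to my knowledge is new.

**Theorem 2.** *Assume $\mathbf E\xi>1$. Then $\mathcal C_1/n\to1$ in probability if and only if $nr_n^2\to\infty$.*

Theorem 2 is proved in Section 3. For completeness, Section 4 proves the companion result of [4] for $\xi\equiv1$. Neither section is needed for Theorem 1.

### Credit for the ingredients

Taking a union bound over unions of components and then exposing fresh edges is the sprinkling method of Ajtai, Komlós and Szemerédi [1]. Lemma 3 is an exponential-moment variant of estimates for random one-out graphs due to Alon [2] and Kostochka [7]. The window is chosen by the standard ball-growing argument, as in [3].

## 2. Proof of Theorem 1

We may assume $\varepsilon\le1/2$. We may also assume $r\le1$, since all larger radii give the same model. Put $c=p\varepsilon/500$.

### Two arrows from each point

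Given the sample, generate the choices of $v$ as the first $\min(\xi_v,|B(v)|)$ distinct values of an i.i.d. sequence $U_1(v),U_2(v),\dots$ of uniform elements of $B(v)$. Set
$$f(v)=U_1(v),\qquad g(v)=\begin{cases}U_2(v)&\text{if }\xi_v\ge2,\\ v&\text{otherwise.}\end{cases}$$
If $B(v)$ is empty, set $f(v)=g(v)=v$. The points $v,f(v),g(v)$ lie in the same component of $\Gamma$. Given the sample, all $2n$ values $f(v),g(v)$ are independent.

### Boxes and dominoes

Cut the torus into $m^2$ square *boxes* of side $1/m$, where $m=\lceil3/r\rceil$. Thus $3/m\le r\le4/m$. A *domino* is the union of two boxes sharing a side. Its diameter is at most $\sqrt5/m<r$. We identify a region with the set of sample points in it. Put
$$N=\frac{n}{2m^2}\ \ge\ \frac{nr^2}{32}.$$
Call a box $Q$ *regular* if $N+1\le|Q|\le3N$. Since $|Q|$ is binomial with mean $2N$, Chernoff's inequality gives, for large $N$,
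$$\mathbf P(Q\text{ is irregular})\le2e^{-(N-1)^2/(6N)}\le e^{-N/7}.\tag{1}$$

Call a domino *good* if some component of $\Gamma$ misses fewer than $\varepsilon N$ of its points. We will show that, with high probability, every domino is good.

### The first arrows form few cycles

**Lemma 3.** *Let $K\ge1$ and let $W$ be a set with $|W|\le KN$. Let $f(v)$, $v\in W$, be independent, each taking any given value with probability at most $1/N$. Let $Z$ be the number of cycles of $f$ contained in $W$, including fixed points. Then*
$$\mathbf E\,2^Z\le(|W|+1)^K.$$

*Proof.* Reveal the arrows $v\to f(v)$ one at a time. For a point $v\in W$ whose arrow is unrevealed, let $T(v)$ consist of $v$ and all points from which revealed arrows lead to $v$. These sets are disjoint. So when $j$ arrows remain unrevealed, some such $v$ has $|T(v)|\le KN/j$. Reveal its arrow next.

This completes one cycle if $f(v)\in T(v)$, and none otherwise. The conditional probability of completing a cycle is therefore at most $K/j$. Hence
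$$\mathbf E\,2^Z\le\prod_{j=1}^{|W|}\Big(1+\frac Kj\Big)\le\prod_{j=1}^{|W|}\Big(1+\frac1j\Big)^K=(|W|+1)^K.\qquad\square$$

### The main estimate

Fix a domino $D$. For $\ell\ge0$, let the *window* $W_\ell=W_\ell(D)$ be the union of the boxes within $4\ell$ king's moves of $D$. Then $W_0=D$, and $W_\ell$ has at most $(8\ell+2)^2$ boxes. (A window may wrap around the torus.) Since $r\le4/m$,
$$B(v)\subseteq W_{\ell+1}\quad\text{for all }v\in W_\ell .$$
Put
$$L=\lceil(\log N)^3\rceil,\qquad K=3(8L+2)^2,\qquad\theta=(\log N)^{-3/2}.$$

**Lemma 4.** *Let $N$ be sufficiently large in terms of $p$ and $\varepsilon$. Condition on any sample for which all boxes of $W_L$ are regular. Then*
$$\mathbf P(D\text{ is not good})\le e^{-cN}.$$

*Proof.* Regularity gives $|B(v)|\ge N$ for $v\in W_L$, and $|B(v)|\le9^2\cdot3N=243N$ for $v\in W_{L-1}$. Also, for large $N$,
$$|W_L|+1\le KN+1\le N^2<2^{\theta L}\le(1+\theta)^L.\tag{2}$$

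Divide $W_L$ into *cells*: the domino $D$ is one cell, and every other box is a cell. When the points of a cell are coloured red and blue, its *minority points* are those of the less frequent colour (red in case of a tie).

For integers $0\le\ell<L$ and $s\ge\varepsilon N$, an *$(\ell,s)$-candidate* is a red/blue colouring of $W_{\ell+1}$ such that

* **(a)** every $v\in W_\ell$ has the same colour as $f(v)$;
* **(b)** there are exactly $s$ minority points in $W_\ell$, and at most $\theta s$ in $W_{\ell+1}\setminus W_\ell$.

The candidate *survives* if every $v\in W_\ell$ also has the same colour as $g(v)$. Let $\mathcal E_D$ be the event that some candidate survives, for some $\ell$ and $s$.

**Step 1: if $D$ is not good, then $\mathcal E_D$ occurs.**

We first colour the components of $\Gamma$ so that $D$ has at least $\varepsilon N$ points of each colour. If some component has at least $\varepsilon N$ points in $D$, colour it red and the others blue. This works because $D$ is not good. Otherwise, colour components red one at a time until $D$ has at least $\varepsilon N$ red points, and colour the others blue. Then $D$ has fewer than $2\varepsilon N\le N$ red points, and hence at least $N$ blue ones.

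Let $s_\ell$ be the number of minority points in $W_\ell$, so that $\varepsilon N\le s_0\le s_1\le\dots\le s_L$. If $s_{\ell+1}>(1+\theta)s_\ell$ for every $\ell<L$, then $s_L>(1+\theta)^L>|W_L|$ by (2), which is impossible. So $s_{\ell+1}-s_\ell\le\theta s_\ell$ for some $\ell<L$. Our colouring is constant on components, so its restriction to $W_{\ell+1}$ is a surviving $(\ell,s_\ell)$-candidate.

**Step 2: there are at most $2^{K+Z}N^{2\theta s}$ candidates for each $(\ell,s)$,** where $Z$ is the number of cycles of $f$ in $W_L$.

The colouring of the layer $W_{\ell+1}\setminus W_\ell$ is determined by the minority colour of each cell and the set of minority points. There are at most $2^K$ choices for the former. By (b) and (2), there are at most $(|W_L|+1)^{\theta s}\le N^{2\theta s}$ choices for the latter.

Now follow $f$ from any $v\in W_\ell$. We either enter the layer or reach a cycle contained in $W_\ell$, and by (a) the colour does not change on the way. So the colours of at most $Z$ cycles determine the rest of the candidate.

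**Step 3: given $f$, each $(\ell,s)$-candidate survives with probability at most $e^{-ps/486}$.**

Let $v$ be one of the $s$ minority points in $W_\ell$. Its cell contains at least $N/2$ points of the other colour, and all of them lie in $B(v)$. So $g(v)$ has the other colour with probability at least
$$p\cdot\frac{N/2}{243N}=\frac p{486}.$$
The claim follows because the values $g(v)$ are independent of each other and of $f$.

**The union bound.** The set of candidates depends only on $f$. Lemma 3 and (2) give $\mathbf E\,2^Z\le N^{2K}$. Steps 2 and 3 therefore give
$$\mathbf P(\mathcal E_D)\le L\,2^KN^{2K}\sum_{s\ge\varepsilon N}\exp\Big(-s\Big(\frac p{486}-2\theta\log N\Big)\Big).$$
As $N\to\infty$, we have $\theta\log N\to0$ and $L\,2^KN^{2K}=e^{O((\log N)^7)}=e^{o(N)}$. Hence, for large $N$,
$$\mathbf P(\mathcal E_D)\le e^{-p\varepsilon N/486+o(N)}\le e^{-cN}.\tag{3}$$
By Step 1, this proves the lemma. $\square$

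### Conclusion

Take $\gamma=\sqrt{32/c}$, so that $N\ge(\log n)/c$. There are $m^2$ boxes and $2m^2$ dominoes. By (1) and Lemma 4, all boxes are regular and all dominoes are good, except with probability at most
$$m^2e^{-N/7}+2m^2e^{-cN}\le\frac{3m^2}{n}=\frac3{2N}\to0.$$

If a good domino consists of regular boxes, its component contains more than half of each of the two boxes, because $\varepsilon\le1/2$. So two such dominoes that share a box have the same component. Since the grid of boxes is connected, a single component misses fewer than $\varepsilon N$ points of every box. In total it misses fewer than $\varepsilon Nm^2=\varepsilon n/2$ points. This proves Theorem 1. $\blacksquare$

**Remark.** The proof does not use planarity. In any fixed dimension $d$, assume $r\le\sqrt d$, take $m=\lceil3\sqrt d/r\rceil$, and define $W_\ell$ using $\lceil4\sqrt d\rceil\ell$ king's moves. Then $K=O((\log N)^{3d})$ and the numerical constants depend on $d$. The same argument gives Theorem 1 for $r\ge\gamma(\log n/n)^{1/d}$.

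## 3. The optimal range: proof of Theorem 2

**Necessity.** Suppose $nr^2\le A$ along a subsequence. Along it, the expected number of points with no other point within distance $r$ is
$$n(1-\pi r^2)^{n-1}\ge(e^{-\pi A}-o(1))n.$$
These points are isolated in $\Gamma$. So $\mathbf E\,\mathcal C_1/n$ does not tend to $1$, and $\mathcal C_1/n$ does not tend to $1$ in probability.

**Sufficiency.** Suppose $nr^2\to\infty$. Fix $\varepsilon\in(0,1/2]$ and keep the notation of Section 2, so that $N\to\infty$. We replace the final union bound by a standard Peierls argument.

Call a domino $D$ *faulty* if $W_L(D)$ contains an irregular box or $\mathcal E_D$ occurs. By Step 1, a domino that is not faulty is good and consists of regular boxes.

*Faults are jointly unlikely.* For any real numbers $\lambda_Q$ indexed by the boxes,
$$\mathbf E\,e^{\sum_Q\lambda_Q|Q|}=\Big(1+m^{-2}\sum_Q(e^{\lambda_Q}-1)\Big)^n\le\prod_Qe^{2N(e^{\lambda_Q}-1)}.$$
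The indicator that $Q$ is irregular is at most $e^{(|Q|-3N)/2}+e^{(N+1-|Q|)/2}$. Multiply these bounds over any $i$ distinct boxes, expand, and apply the last display to each term. For large $N$ this gives
$$\mathbf P(\text{all $i$ boxes are irregular})\le\big(e^{-0.2N}+e^{1/2-0.28N}\big)^i\le e^{-iN/7}.\tag{4}$$

The window $W_L(D)$ shares a box with $W_L(D')$ for at most $4(16L+2)^2\le6K$ dominoes $D'$, including $D$. So among any $k$ dominoes we can select $j\ge k/(6K)$ with disjoint windows.

Given the sample, $\mathcal E_D$ depends only on arrows starting in $W_L(D)$. The selected dominoes are therefore faulty independently, given the sample. By (3), the conditional probability for each is at most $e^{-cN}$ plus the number of irregular boxes in its window. Multiplying these bounds, expanding and using (4), we obtain, for large $N$,
$$\mathbf P(\text{all $k$ dominoes are faulty})\le\big(e^{-cN}+Ke^{-N/7}\big)^j\le q^k,\tag{5}$$
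where $q=(e^{-cN}+Ke^{-N/7})^{1/(6K)}$. Since $K=O((\log N)^6)$, we have $q\to0$.

*Counting cuts.* View the boxes as the vertices of the planar $m\times m$ grid and the dominoes as its edges, discarding dominoes that wrap around the torus. Fix distinct boxes $x,y$, and consider an inclusion-minimal set of $k$ edges separating them.

This cut contains one of the at most $4k$ edges that lie in the column of $x$ within $k$ steps of $x$, or in the row of $y$ within $k$ steps of $y$. If $k\ge m$, this holds because those edges connect $x$ to $y$. If $k<m$, at least $k+1$ rows lie within $k$ steps of $x$, and one of them contains no cut edge. Likewise, some column within $k$ steps of $y$ contains no cut edge. This row and column, together with the edges described, connect $x$ to $y$, which proves the claim.

By planar duality, a minimal cut corresponds to a self-avoiding path in the dual lattice that is closed or has both ends on the boundary. At most $k3^k$ such paths of length $k$ cross a given edge. So there are at most $4k^23^k$ minimal cuts of size $k$. By (5), the probability that no path of non-faulty dominoes joins $x$ to $y$ is at most
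$$\delta:=\sum_{k\ge1}4k^2(3q)^k\to0.$$

*Counting points.* Fix $x$. Call a box *reached* if a walk of positive length along non-faulty dominoes leads to it from $x$. The box $x$ is reached whenever any other box is. So every box is reached with probability at least $1-\delta$.

As in Section 2, a single component misses fewer than $\varepsilon N$ points of each reached box, hence at most $\varepsilon n/2$ points of all reached boxes. Each box $Q$ satisfies $\mathbf E|Q|^2\le4N^2+2N\le9N^2$. By Cauchy–Schwarz, the expected number of points in unreached boxes is at most $3Nm^2\sqrt\delta=o(n)$. Markov's inequality now gives $\mathbf P(\mathcal C_1\ge(1-\varepsilon)n)\to1$. $\blacksquare$

## 4. The case of one choice

The other half of the "explosive percolation" phenomenon in [4] is that $\mathcal C_1=o(n)$ in probability when $\xi\equiv1$ and $r=o((n\log n)^{-1/3})$. Applying the argument of [4] to two points, rather than to all points at once, shortens it and removes the logarithm.

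**Proposition 5.** *If $\xi\equiv1$ and $r_n=o(n^{-1/3})$, then $\mathcal C_1/n\to0$ in probability.*

*Proof.* Put $\Delta=1+20(nr^2+\log n)$. By Chernoff's inequality, $|B(v)|\le\Delta$ for all $v$ with probability tending to one. Since $\Delta r\to0$, we can choose integers $T$ with $T/\Delta\to\infty$ and $Tr\to0$.

Given such a sample, follow $f$ from a fixed point. Each newly visited point chooses its predecessor with probability at least $1/\Delta$, and after that the orbit visits no new points. So the orbit stays within distance $Tr$ of its start, except with probability at most $(1-1/\Delta)^T=o(1)$.

Two points lie in the same component only if their orbits meet. Hence
$$\frac{\mathbf E[\mathcal C_1(\mathcal C_1-1)]}{n(n-1)}\le\mathbf P(X_1,X_2\text{ are in the same component})\le\pi(2Tr)^2+o(1)\to0.\qquad\square$$
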